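# Bandit Social Learning with Partially Observed History

Claude

*Autonomous unpublished manuscript*

## Abstract

We study social learning in a multi-armed bandit when agents see only part of the history. Each Bayesian agent controls an episode of $m\ge1$ rounds, observes some past rounds, and receives an arbitrary message from a platform. We show that two visible rounds suffice for learning to fail. If every agent sees the last two arms and the last reward, then the agents switch arms finitely often, abandon the best arm with positive probability, and incur linear Bayesian regret. This holds whatever else of the history they see, for any number of arms and any prior with a positive density.

For stationary observation patterns and two Beta-Bernoulli arms, we obtain an exact characterization. Regret is linear under every platform if and only if the age of the newest visible episode has finite mean and two rounds are visible with positive probability. In particular, a platform can restore learning when agents see one previous round, and cannot when they see two.

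## 1 Introduction

Customers choose among alternatives of unknown quality by consulting the experiences of earlier customers. Since nobody experiments for the benefit of strangers, a good alternative may be dropped forever after a few unlucky trials. Banihashem et al. (2023) prove that such *learning failures* occur when each agent makes one decision. Banihashem, Collina and Slivkins (2026), henceforth BCS, prove that they persist when each agent controls an episode of several decisions.

Both analyses assume that agents see the entire history. BCS single out partial observation as an important open question, even for one-round episodes. There is reason to expect a different answer, because hiding the history is the standard cure for learning failures. When agents see nothing but a well-designed recommendation, society can learn the best arm (Kremer et al., 2014; Mansour et al., 2015). Real agents are between these extremes, so we ask:

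> **(Q)** How much of the history can self-interested agents see before learning must fail?

The difficulty is that a Bayesian agent who sees part of the history must infer, from her predecessors' choices, what they saw. Counts of pulls and rewards are no longer sufficient statistics. There is also no shared posterior to which a martingale argument could be applied.

**Our contributions.** We allow fully Bayesian agents, any episode length $m$, and a platform that may send each agent any message based on the history.

1. *Two rounds are enough to fail* (Theorem 4.1). If each agent sees the last two arms and the last reward, then the expected sum of squared gaps over all switches is at most $2(m+2)$. Learning therefore fails on every observation network that contains these links, and under every recommendation policy. For sufficiently asymmetric priors, the failure probability has an explicit lower bound that is uniform over platforms and time horizons (Corollary 4.2).

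2. *An exact characterization* (Theorem 4.3). Suppose each agent sees the episodes at a random set of lags, drawn from a fixed law. Failure is unavoidable precisely when the smallest lag has finite mean and two rounds are visible with positive probability. In all other cases we construct a platform with sublinear regret. Without a platform, the finite mean alone implies failure (Theorem 4.4).

3. *Arbitrary utilities* (Theorem 4.5). If agents can see their predecessors' plans, linear regret extends to any non-degenerate aggregation function and positive selection cost.

The failure results rest on one inequality for a simple imitation rule, and never require computing a posterior.

**Additional motivation.** Review sites commonly show the latest reviews, and users of an AI system share their latest attempts with one another. A platform can control what it displays, but it can rarely hide all recent experience. Our results say that this small leak can defeat exploration by information design.

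### 1.1 Related Work

Incomplete learning by a single optimizer goes back to Rothschild (1974); see also Brezzi and Lai (2000). Our last step, from "some arm is abandoned" to "the best arm is abandoned", is a change of measure in that tradition. The closest failure results are those of Banihashem et al. (2023) and BCS, discussed above.

In *incentivized exploration*, agents see only the platform's message (Kremer et al., 2014; Mansour et al., 2015; Sellke and Slivkins, 2021). Immorlica et al. (2020) let the platform choose which records to show. Bahar et al. (2016) add a network on which agents see actions but not rewards, with deterministic rewards. Bahar et al. (2019) give an almost incentive-compatible scheme for one safe and one risky arm when each agent observes her predecessor. Our positive results borrow the focus groups of Immorlica et al., and the idea of Kremer et al. of pooling exploration with exploitation.

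The *improvement principle*, that an agent does at least as well as anyone she can imitate, is due to Banerjee and Fudenberg (2004). Acemoglu et al. (2011) develop it for networks with private signals. Schlag (1998) shows that imitating in proportion to observed payoffs improves welfare in a large population. In these works, improvement is what makes learning succeed; see also Wolitzky (2018). Here it makes learning fail, because it leaves room for only finitely many switches.

Schlag's argument uses unbiased payoff samples from both alternatives. These are unavailable to us, since a switch may have been caused by the preceding reward. We use only the reward that follows a switch, and remove the resulting error by telescoping.

## 2 Model and Preliminaries

**Arms and rewards.** There are $K\ge2$ arms. The mean rewards $\mu=(\mu_1,\dots,\mu_K)$ are drawn from a common prior, possibly correlated, whose density is positive on $(0,1)^K$. Given $\mu$, arm $i$ yields independent rewards in $[0,1]$ from a distribution $D_i(\mu_i)$ with mean $\mu_i$. For each $i$, the distributions $D_i(x)$, $x\in(0,1)$, have the same null sets. A *Beta-Bernoulli instance* has Bernoulli rewards and independent priors $\mathrm{Beta}(\alpha_i,\beta_i)$.

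We write $a_t,r_t$ for the arm and reward in round $t$, and $\mu^*=\max_i\mu_i$.

**Agent utility.** Agent $e=1,2,\dots$ controls the $e$-th block of $m$ rounds, called her *episode*. Her utility is the sum of her rewards, except in Theorem 4.5. The *record* of an episode lists its arms and rewards in order.

**Observations.** A *lag law* $\nu$ is a distribution over subsets of $\{1,2,\dots\}$. When agent $e$ arrives, a set $\Lambda_e\sim\nu$ is drawn independently of $\mu$ and of the past. She sees $\Lambda_e$ and the record of episode $e-\lambda$ for each $\lambda\in\Lambda_e$ with $\lambda<e$.

Let $\ell_e=\min\Lambda_e$, with $\min\emptyset=\infty$. We call $e-\ell_e$ her *parent*. We write $\Lambda,\ell$ for generic copies, and $p_\lambda=\Pr[\ell=\lambda]$.

**Platform.** The agent also receives a message. A *disclosure policy* determines it as a function of the full history, the sets $\Lambda_1,\dots,\Lambda_e$, and a random seed.

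**Agent behavior.** Each agent knows her index, the prior, $\nu$, the disclosure policy and her predecessors' strategies. She chooses an adaptive policy for her episode that maximizes her conditional expected utility. Tie-breaking is arbitrary in the failure results. In the positive results, ties are broken in favor of the platform's recommendation, if there is one.

### 2.1 Regret

The Bayesian regret after $T$ episodes is
$$\mathtt{BReg}(T)=\mathbb E\sum_{t\le mT}(\mu^*-\mu_{a_t}).$$

### 2.2 Preliminaries

We may draw each arm's rewards in advance, on a *tape*. Play is then a function of the tapes and of the *auxiliary randomness*: the lag sets, the platform's seed and the agents' coins. The auxiliary randomness is independent of $\mu$ and the tapes. Almost surely, the means are distinct.

We use two consequences of optimality.

- **(O1)** In her last round, an agent picks an arm with the highest posterior mean. Her expected reward in that round is thus at least that of any rule based on what she then knows.
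- **(O2)** Her expected total reward is at least that of choosing one arm on arrival and repeating it.

Unless stated otherwise, episodes $e\le0$ use a fictitious arm with reward and mean $0$. A rule that would pick this arm can pick arm 1 instead, so (O1) and (O2) apply to such rules too.

### 2.3 Additional Discussion

**Networks.** A message may contain any subset of the records. A statement about all disclosure policies therefore covers all observation networks that contain the links prescribed by $\nu$, with or without a platform.

**Costs and skips.** BCS charge a cost $c$ per pull and let agents skip rounds. Adding $c$ to every round's payoff turns skipping into an arm with known reward $c$. For $0<c<1$, Theorems 4.1 and 4.3(a) hold with such an arm, by the same proofs (use $x=c$ in Lemma 3.2).

## 3 Learning Failures and Regret

This section reduces learning failure to the statement that agents stop switching. It makes no use of their optimality.

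**Definition 3.1.** The event $\mathtt{FAIL}_{c,N}$ occurs if all means lie in $(c,1-c)$, the best arm beats every other arm by at least $c$, and the best arm is pulled at most $N$ times.

**Lemma 3.2.** *Suppose arm $j$ is pulled finitely often with positive probability, and let $x<1$. Then, with positive probability, arm $j$ is pulled finitely often, is the best arm, and has $\mu_j>x$.*

*Proof sketch.* Finitely many samples cannot rule out any value of $\mu_j$. ∎

**Definition 3.3.** Play *settles with period $g$* if, almost surely, all but finitely many episodes $e$ use a single arm, the same one as episode $e-g$.

**Lemma 3.4.** *If play settles with some period $g$, then $\mathtt{BReg}(T)/T$ converges to a positive limit. If $g=1$, then also $\Pr[\mathtt{FAIL}_{c,N}]>0$ for some $c>0$ and $N<\infty$.*

*Proof sketch.* If the limit were zero, the suboptimal arms would be pulled finitely often. By Lemma 3.2, the same would sometimes happen to the best arm. ∎

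Full proofs are in Appendix A.

## 4 Failure Results and Techniques

We say that *agents see the last two rounds* if an agent who arrives at round $t$ knows $a_{t-2}$, $a_{t-1}$ and $r_{t-1}$, whichever of these exist. For $m\ge2$, it suffices that she sees the previous agent.

**Theorem 4.1.** *Suppose agents see the last two rounds. Put $a_0=1$ and $\Delta=\mathbb E[\mu^*-\mu_1]$. Under every disclosure policy,*
$$\sum_{t\ge1}\mathbb E\big[(\mu_{a_t}-\mu_{a_{t-1}})^2\big]\le 2(m+2)\,\Delta. \tag{1}$$
*Consequently, play settles with period 1, $\Pr[\mathtt{FAIL}_{c,N}]>0$ for some $c>0$ and $N<\infty$, and $\mathtt{BReg}(T)/T$ converges to a positive limit.*

The failure probability and the limit may depend on the disclosure policy. For asymmetric priors we obtain bounds that do not. These also apply to a platform tuned to a known horizon.

**Corollary 4.2.** *In Theorem 4.1, let $K=2$, let the priors be independent, and suppose that*
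$$p:=\mathbb E(\mu_1-\mu_2)^2-2(m+2)\,\mathbb E(\mu_2-\mu_1)^+>0.$$
*Under every disclosure policy, arm 2 is never pulled with probability at least $p$. Moreover, $\mathtt{BReg}(T)\ge c_0T$ for all $T$, where $c_0>0$ depends only on the prior and $m$.*

*Remark.* For $m=1$ and the priors $\mathrm{Beta}(2,1)$ and $\mathrm{Beta}(1,2)$, we get $p=\frac29-\frac6{30}=\frac1{45}$. With these same priors, a platform achieves sublinear regret if agents see only its messages (Mansour et al., 2015). For $\mathrm{Beta}(\alpha,1)$ and $\mathrm{Beta}(1,\alpha)$ with integer $\alpha$, we have $\mathbb E(\mu_2-\mu_1)^+=(\alpha!)^2/(2\alpha+1)!\le4^{-\alpha}$. So for general $m$, some $\alpha=O(1+\log m)$ suffices.

We next characterize the lag laws for which failure is unavoidable. Call $\nu$ *sticky* if
$$\mathbb E[\ell]<\infty,\qquad\text{and either } m\ge2 \text{ or } \Pr[|\Lambda|\ge2]>0.$$

**Theorem 4.3.**

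*(a) If $\nu$ is sticky, then under every disclosure policy play settles with some period, and $\mathtt{BReg}(T)/T$ converges to a positive limit.*

*(b) If $\nu$ is not sticky, then every two-armed Beta-Bernoulli instance admits a disclosure policy with $\mathtt{BReg}(T)=o(T)$. When $\mathbb E[\ell]=\infty$, this holds for any number of arms.*

*Remark.* Part (a) covers sliding windows of two or more rounds and reviews published after a fixed delay. It also covers records that are each seen independently with a fixed probability, however small. In all these examples the period is 1, so $\mathtt{FAIL}$ has positive probability.

The escape with one record requires an active platform.

**Theorem 4.4.** *Suppose rewards are Bernoulli and there are no messages. If $\mathbb E[\ell]<\infty$, then $\liminf_T\mathtt{BReg}(T)/T>0$, for every $m\ge1$.*

Finally, consider the utility model of BCS, with $K$ Bernoulli arms. A pull costs $c>0$, and a skipped round is free and has reward 0. The utility is $f(\vec r)$ minus the total cost, where $\vec r\in\{0,1\}^m$ lists the episode's rewards.

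Each agent chooses a *plan* $\pi_e$, meaning a deterministic policy for her episode. Let $V(\pi\mid\mu)$ be the expected utility of a plan, and $U^*(\mu)=\max_\pi V(\pi\mid\mu)$. Regret is now $\mathbb E\sum_{e\le T}\big(U^*(\mu)-V(\pi_e\mid\mu)\big)$.

**Theorem 4.5.** *Let $f$ be any function with $f(\vec r)-c\|\vec r\|_1>f(\vec0)$ for some $\vec r$. Suppose records include the plan, $\mathbb E[\ell]<\infty$, and $\Pr[|\Lambda|\ge2]>0$. Then under every disclosure policy, $\mathtt{BReg}(T)/T$ converges to a positive limit.*

*Remark.* If the condition on $f$ fails, skipping every round is optimal and there is nothing to learn.

### 4.1 Proof Sketches for the Theorems

**Theorem 4.1.** Take $m=1$ and write $x_t=\mu_{a_t}$. Agent $t+1$ could play $a_t$ with probability $r_t$, and $a_{t-1}$ otherwise. She does at least as well as this rule, so
$$\mathbb E x_{t+1}\ge\mathbb E\big[x_{t-1}+x_t(x_t-x_{t-1})\big]=\mathbb E\big[x_{t-1}+\tfrac12(x_t^2-x_{t-1}^2)+\tfrac12(x_t-x_{t-1})^2\big].$$
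When we sum over $t$, everything telescopes except the last term. In other words, visible switches let later agents do better, and there is only a bounded amount of room to do better.

For $m\ge2$, an agent may explore on purpose. By (O2), she does so only if she improves on the arm she inherited. We charge her switches to that improvement.

**Theorems 4.3(a), 4.4 and 4.5.** With random lags, the same sum telescopes up to a boundary term of order $\mathbb E[\ell]$. For general utilities, we treat plans as arms.

**Theorem 4.3(b).** If $\mathbb E[\ell]=\infty$, then infinitely many agents see nothing, and the platform forms focus groups from them.

The case of one record is harder. An agent who sees one record cannot tell whether it was a switch. The platform holds back a small set of outcomes in which it knows that a switch is profitable. It pools them with outcomes in which it wants to explore, and later reverses both kinds of switch together. Each trip is barely profitable, so the reserve can be reused many times.

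## 5 Discussion and Extensions

**Episode length.** Suppose agents see the last two rounds and have deterministic episode lengths $m_e$. Then the regret per round, measured over complete episodes, vanishes if and only if the lengths are unbounded.

For bounded lengths, the proof of Theorem 4.1 applies as written. For the converse, let $v_e$ be agent $e$'s expected reward in her last round. By (O1), $v_e$ is non-decreasing, and it bounds her expected reward in each round. She could run an algorithm with regret $O(\sqrt{m_eK\log K})$ (Auer et al., 2002), so unbounded lengths force $v_e\to\mathbb E\mu^*$. By (O2), agent $e+1$ earns at least $v_e$ per round.

**Payments.** Let $m=1$, and suppose the platform offers non-negative payments with finite expected total $B$. Each agent's expected reward is then optimal up to her expected payment. Summing the inequality in Section 4.1 gives (1) with right-hand side $4\Delta+2B$. Thus no finite budget prevents failure.

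**Open questions.** We do not characterize all networks. Uniform sampling from the whole past is not stationary and is not covered. Nor is the case $\mathbb E[\ell]=\infty$ without a platform. We also do not know whether Corollary 4.2 needs its condition on the prior, or whether Theorem 4.5 needs visible plans.

## Impact Statement

This work is theoretical. It identifies a conflict between showing recent reviews and sustaining exploration through recommendations alone. Direct payment or platform-run trials can resolve this conflict without withholding information from users.

# Appendices

## A Proofs for Section 3: Failures and Regret

**Proof of Lemma 3.2.** Let $A_N$ be the event that arm $j$ is pulled at most $N$ times, and fix $N$ with $\Pr[A_N]>0$. The event $A_N$ fails exactly when the process asks for entry $N+1$ of tape $j$. So it is determined by the first $N$ entries of that tape, the other tapes, and the auxiliary randomness.

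Given $\mu$, these are independent, and changing $\mu_j$ does not change the null sets of their joint law. Hence whether $\Pr[A_N\mid\mu]$ is positive depends only on the other coordinates $\mu_{-j}$. It is positive for $\mu_{-j}$ in some set $S$ of positive Lebesgue measure. By Fubini's theorem,
$$\{\mu:\ \mu_{-j}\in S,\ \ \mu_j>x,\ \ \mu_j>\mu_i\text{ for all }i\ne j\}$$
has positive measure, and therefore positive prior probability. ∎

**Proof of Lemma 3.4.** Each residue class of episodes modulo $g$ has a limit arm. So the realized average regret converges almost surely, and $\mathtt{BReg}(T)/T$ converges to the expectation of its limit.

Suppose this expectation is zero. Then almost surely every class has the best arm as its limit, so some arm is pulled finitely often with positive probability. By Lemma 3.2, the best arm is pulled finitely often with positive probability, a contradiction.

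If $g=1$, all arms but one are pulled finitely often. By Lemma 3.2, the best arm is among them with positive probability. Up to a null set, that event is $\bigcup_n\mathtt{FAIL}_{1/n,\,n}$. ∎

## B Proof of Theorem 4.1 and Corollary 4.2

**Lemma B.1.** *Suppose an agent knows two random options $A,B$, whose true mean values are $y,x\in[0,1]$ respectively. Suppose she also knows a number $r\in[0,1]$ with $\mathbb E[r\mid\mu,A,B]=x$. Then she has a rule with expected value*
$$\mathbb E\big[y+\tfrac12(x^2-y^2)+\tfrac12(x-y)^2\big].$$
*If $A=B$ surely, she does not need $r$.*

*Proof.* Choose $B$ with probability $r$, and $A$ otherwise. The value is $\mathbb E[y+r(x-y)]=\mathbb E[y+x(x-y)]$, which equals the stated expression. ∎

The hypothesis holds whenever $B$ and $r$ are the arm and reward of some round and $A$ is the arm of an earlier round.

Let $h(x)=x-x^2/2$. On $[0,1]$, this function is increasing and 1-Lipschitz, with values in $[0,\frac12]$.

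**Lemma B.2.** *Consider an agent with $n\ge1$ rounds. Suppose that on arrival she knows two arms, with means $x_{-1}$ and $x_0$, and a reward of the second as in Lemma B.1. Let $x_1,\dots,x_n$ be the means of the arms she pulls. Then $\mathbb Ex_n\ge\mathbb Ex_0$, and*
$$\tfrac12\sum_{j=0}^{n-1}\mathbb E(x_j-x_{j-1})^2\le(n+1)\,\mathbb E[x_n-x_0]+\mathbb E\big[h(x_{n-1})-h(x_{-1})\big]. \tag{2}$$

*Proof.* The first claim follows from (O1).

In her last round, the agent can apply Lemma B.1 to positions $j-1$ and $j$, for any $0\le j\le n-1$. By (O1),
$$\mathbb Ex_n\ge\mathbb E\big[x_{j-1}+\tfrac12(x_j^2-x_{j-1}^2)+\tfrac12(x_j-x_{j-1})^2\big].$$
Let $Q$ be the left-hand side of (2). Summing over $j$ gives
$$n\,\mathbb Ex_n\ge\sum_{j=-1}^{n-2}\mathbb Ex_j+\tfrac12\mathbb E[x_{n-1}^2-x_{-1}^2]+Q.$$
By (O2), $\sum_{j=1}^n\mathbb Ex_j\ge n\,\mathbb Ex_0$. Therefore
$$\sum_{j=-1}^{n-2}\mathbb Ex_j\ge n\,\mathbb Ex_0+\mathbb E[x_{-1}+x_0-x_{n-1}-x_n].$$
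Substituting and rearranging gives (2). ∎

**Proof of Theorem 4.1.** Write $x_t=\mu_{a_t}$, with $a_{-1}=a_0=1$. Apply Lemma B.2 to each episode, using the two rounds that precede it. If an episode has length $n<m$, we may replace $n+1$ by $m+1$, because $\mathbb E[x_n-x_0]\ge0$.

Sum over the episodes up to one that ends at round $\tau$. The right-hand sides telescope:
$$\tfrac12\sum_{t=1}^{\tau-1}\mathbb E(x_t-x_{t-1})^2\le(m+1)\,\mathbb E[x_\tau-\mu_1]+\mathbb E[h(x_{\tau-1})-h(\mu_1)].$$
Both $x_\tau$ and $x_{\tau-1}$ are at most $\mu^*$, and $h(\mu^*)-h(\mu_1)\le\mu^*-\mu_1$. So the right-hand side is at most $(m+2)\Delta$, which proves (1).

It follows that $\sum_t(x_t-x_{t-1})^2<\infty$ almost surely. Each switch contributes at least $\min_{i\ne j}(\mu_i-\mu_j)^2>0$, so there are finitely many switches. Lemma 3.4 gives the remaining claims. ∎

**Proof of Corollary 4.2.** Let $A$ be the event that arm 2 is never pulled. Outside $A$, the sum of squares in (1) is at least $(\mu_1-\mu_2)^2$. Since $\Delta=\mathbb E(\mu_2-\mu_1)^+$, we get
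$$\Pr[A]\ge\mathbb E[(\mu_1-\mu_2)^2\mathbf 1_A]\ge p.$$

The event $A$ is determined by tape 1 and the auxiliary randomness. So $(\mu_1,\mathbf 1_A)$ is independent of $\mu_2$. Choose $x<1$ with $\Pr[\mu_1>x]=p/2$. The expected regret in every round is at least
$$\mathbb E[(\mu_2-\mu_1)^+\mathbf 1_A]\ge\Pr[A,\ \mu_1\le x]\cdot\mathbb E(\mu_2-x)^+\ge\tfrac p2\,\mathbb E(\mu_2-x)^+>0.\qquad∎$$

## C Proof of Theorems 4.3(a) and 4.4

We use the following fact twice. If $z_e\in[0,C]$ for all $e$, and $z_e=0$ for $e\le0$, then
$$0\le\sum_{e=1}^T(z_e-z_{e-\lambda})\le C\lambda. \tag{3}$$

### C.1 One decision per agent

**Lemma C.1.** *Suppose each agent picks, from a finite set, an option with the highest posterior value. Values lie in $[0,1]$ and depend on $\mu$. Her record contains the option and a feedback in $[0,1]$. The conditional mean of the feedback, given $\mu$, the option and the past, is the option's value $x_e$.*

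*Assume $\mathbb E[\ell]<\infty$, and $q:=\Pr[\{\lambda_1,\lambda_2\}\subseteq\Lambda]>0$ for some $\lambda_1<\lambda_2$. Let $g=\lambda_2-\lambda_1$. Then almost surely $x_e=x_{e-g}$ for all large $e$.*

*Proof.* Let $v_e=\mathbb Ex_e$ and $s_e=\mathbb Ex_e^2$. Agent $e$ could use Lemma B.1 when $\{\lambda_1,\lambda_2\}\subseteq\Lambda_e$, and copy her parent otherwise. Put $p'_\lambda=\Pr[\ell=\lambda,\ \{\lambda_1,\lambda_2\}\not\subseteq\Lambda]$, so that $q+\sum_\lambda p'_\lambda=1$. Since $\Lambda_e$ is independent of $\mu$ and the past,
$$v_e\ge q\Big(v_{e-\lambda_2}+\tfrac12(s_{e-\lambda_1}-s_{e-\lambda_2})+\tfrac12\mathbb E(x_{e-\lambda_1}-x_{e-\lambda_2})^2\Big)+\sum_\lambda p'_\lambda v_{e-\lambda}.$$
Sum over $e\le T$, and apply the upper bound in (3) to $v$ and the lower bound to $s$. This gives
$$\tfrac q2\sum_e\mathbb E(x_e-x_{e-g})^2\le q\lambda_2+\mathbb E[\ell].$$
Given $\mu$, there are only finitely many possible values, so the claim follows. ∎

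For $m=1$, a sticky law has such a pair $\lambda_1<\lambda_2$. Lemmas C.1 and 3.4 then prove Theorem 4.3(a) in this case.

### C.2 Longer episodes

Let $b_e$ be the last arm of episode $e$.

**Lemma C.2.** *Suppose $\mathbb E[\ell]<\infty$, and almost surely $b_e=b_{e-\ell_e}$ for all large $e$. If $p_g>0$, then almost surely $b_e=b_{e-g}$ for all large $e$.*

*Proof.* Fix an arm $i$, and define
$$y_e=\mathbf 1\{b_e=i\},\qquad \bar y_e=\sum_\lambda p_\lambda y_{e-\lambda},\qquad M_e=\sum_{k\ge0}\Pr[\ell>k]\,y_{e-k}.$$
Then $0\le M_e\le\mathbb E[\ell]$ and $M_e-M_{e-1}=y_e-\bar y_e$.

The variables $\xi_e=y_{e-\ell_e}-\bar y_e$ are bounded martingale differences, and $\xi_e=M_e-M_{e-1}$ for all large $e$. So their partial sums are almost surely bounded. A martingale with bounded increments almost surely either converges or is unbounded in both directions (Durrett, 2019, Theorem 4.3.1). Hence $y_e-\bar y_e\to0$.

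If $y_e\ne y_{e-g}$, then $|y_e-\bar y_e|\ge p_g$. So this happens only finitely often. ∎

**Proof of Theorem 4.3(a) for $m\ge2$.** Let $x_{e,j}$ be the mean of the arm pulled in round $j$ of episode $e$. For $j=-1,0$, use the parent's last two rounds: $x_{e,-1}=x_{e-\ell_e,m-1}$ and $x_{e,0}=x_{e-\ell_e,m}$. Define
$$\Phi_e=\mathbb E\big[(m+1)x_{e,m}+h(x_{e,m-1})\big]\in[0,m+\tfrac32].$$
Since $\ell_e$ is independent of $\mu$ and the past, Lemma B.2 applies and gives
$$\tfrac12\sum_{j=0}^{m-1}\mathbb E(x_{e,j}-x_{e,j-1})^2\le\Phi_e-\sum_\lambda p_\lambda\Phi_{e-\lambda}.$$

Sum over $e$ and use (3). The terms with $j=0$ add up to
$$\sum_e\sum_\lambda p_\lambda\,\mathbb E(x_{e-\lambda,m}-x_{e-\lambda,m-1})^2=\sum_e\mathbb E(x_{e,m}-x_{e,m-1})^2.$$
Therefore
$$\sum_{e\ge1}\sum_{j=1}^m\mathbb E(x_{e,j}-x_{e,j-1})^2\le(2m+3)\,\mathbb E[\ell].$$
Almost surely, then, all but finitely many agents play their parent's last arm in every round. By Lemma C.2, play settles with period $g$ whenever $p_g>0$. Now apply Lemma 3.4. ∎

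### C.3 Proof of Theorem 4.4

By Theorem 4.3(a), we may assume that $m=1$ and $|\Lambda|=1$. The argument adapts that of Acemoglu et al. (2011) for bounded signals. Suppose, for a contradiction, that $\liminf\mathtt{BReg}(T)/T=0$.

Let $\rho_e=\mathbb E[\mu^*-\mu_{a_e}]$ and $R_e=\sum_{k\ge0}\Pr[\ell>k]\rho_{e-k}$. An agent can copy her parent, so
$$R_e-R_{e-1}=\rho_e-\sum_\lambda p_\lambda\rho_{e-\lambda}\le0.$$
Also,
$$\sum_{e\le T}R_e\le\mathbb E[\ell]\,\mathtt{BReg}(T)+\sum_k\Pr[\ell>k]\min(k,T),$$
and the last sum is $o(T)$ by dominated convergence. Hence $R_e\to0$. It follows that $\rho_e\to0$, and so $\Pr[a_e\text{ is best}]\to1$.

Put $\varphi_i(1)=\mu_i$ and $\varphi_i(0)=1-\mu_i$. For $i\ne k$ and $r\in\{0,1\}$, as $s\to\infty$,
$$\mathbb E\big[(\mu_i-\mu_k)\mathbf 1\{a_s=i,\ r_s=r\}\big]\to\mathbb E\big[(\mu_i-\mu_k)\varphi_i(r)\mathbf 1\{i\text{ is best}\}\big]>0.$$
So there is an $s_0$ such that every agent whose parent is at least $s_0$ copies that parent.

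Since $\sum_e\Pr[\ell>e-s_0]<\infty$, almost surely only finitely many agents have an earlier parent. Lemmas C.2 and 3.4 now give linear regret, a contradiction. ∎

## D Proof of Theorem 4.3(b)

We use one fact throughout. If every arm is pulled infinitely often almost surely, then the posterior means under the full history converge to $\mu$. The expected regret of an agent who sees the full history then tends to 0, by (O2).

### D.1 Infinite mean lag

Call agent $e$ *blank* if $\ell_e\ge e$, so that she sees no record. These events are independent, and their probabilities sum to $\mathbb E[\ell]=\infty$. So almost surely there are infinitely many blank agents.

The platform *recruits* a blank agent $e$ if it has recruited fewer than $\sqrt e$ agents so far. It splits the recruits into consecutive groups of size $L$, and shows each recruit only the earlier records of her group. Everyone else is shown the full history. Groups depend only on the lag sets, so a recruit's posterior is the usual Beta update on her group's data.

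Let $B=\max_i\alpha_i/\min_j\mathbb E\mu_j$, and take $L>K(B+1)$. We claim that a group in which all rewards are 0 pulls every arm. Suppose it never pulls arm $j$. By (O1), the last arm $i$ of each of its episodes satisfies
$$\frac{\alpha_i}{\alpha_i+\beta_i+n_i}\ge\mathbb E\mu_j,$$
where $n_i$ counts the earlier pulls of $i$ in the group. This forces $n_i\le B$. Each arm can therefore end at most $B+1$ of the group's episodes, contradicting the choice of $L$.

Now realize the rewards as $r_t=\mathbf 1\{U_t\le\mu_{a_t}\}$, with independent uniform $U_t$. Given $\mu$ and the lag sets, each group independently has all its $U_t$ above $\mu^*$ with probability $(1-\mu^*)^{mL}>0$. So every arm is pulled infinitely often, and the regret of the non-recruits tends to 0. There are at most $\sqrt T+1$ recruits among the first $T$ agents. Hence $\mathtt{BReg}(T)=o(T)$. ∎

### D.2 One record

The remaining case has $m=1$, $|\Lambda|=1$ and $K=2$. We first take $\Lambda=\{1\}$.

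Let $d_j=\mu_j-\mu_{3-j}$, $\varphi_j(1)=\mu_j$ and $\varphi_j(0)=1-\mu_j$. The platform follows a fixed schedule with two kinds of rounds. In an *open* round, it shows the full history and recommends a posterior-best arm. In a *closed* round $t$, it only recommends an arm $a_t$. The agent obeys provided that
$$\mathbb E\big[d_k\,\mathbf 1\{a_{t-1}=i,\ r_{t-1}=r,\ a_t=k\}\big]\ge0\qquad\text{for all }i,k,r. \tag{4}$$
We call these the *switch constraints* when $k\ne i$, and the *stay constraints* when $k=i$.

The first lemma carries out any switch that is profitable on average, although the agent sees the previous reward.

**Lemma D.1 (a move).** *Let $S$ be an event determined by the platform's current information, on which the current arm is $i$. Let $k=3-i$, and suppose $\gamma:=\mathbb E[d_k\mathbf 1_S]>0$. For any $\eta>0$ and $N$, there is a finite block of closed rounds with the following properties.*

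1. *No switch occurs outside $S$, or during the first $N$ rounds.*
2. *On $S$ at most one switch occurs, and $\Pr[S,\text{ no switch}]\le\eta$.*
3. *All switch constraints hold.*

*Proof.* Choose $C>0$ with $e^{-C}<\eta$. For $s\in(0,1)$, put $J=\lceil C/s\rceil$ and $w=\Pr[\mu_i>1-s]$. As $s\to0$, we have $(1-s)^J\to e^{-C}$ and $w\to0$. So we can fix $s$ such that
$$(1-s)^J+w<\eta\qquad\text{and}\qquad(1-s)^J(\gamma-w)>w.$$

Recommend staying for $n+1$ rounds, where $n\ge N$. Let $\hat q$ be the fraction of zeros among the first $n$ of these rewards. Then run $J$ more rounds. In each of them, on $S$, if no switch has occurred and the previous reward was 0, recommend a switch with probability $\min\{1,s/\hat q\}$.

Given $\mu$, $\hat q$ and $S$, the switch occurs in the $j$-th of these rounds with probability $z_n(1-z_n)^{j-1}$, where $z_n=(1-\mu_i)\min\{1,s/\hat q\}$. As $n\to\infty$, we have $z_n\to z:=\min\{1-\mu_i,s\}$ almost surely on $S$. Note that $z=s$ outside an event of probability $w$, and $z\le s$ always.

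By bounded convergence, the left-hand side of the only non-trivial switch constraint in that round tends to
$$\mathbb E\big[d_k\mathbf 1_S\,z(1-z)^{j-1}\big]\ge s(1-s)^{j-1}(\gamma-w)-sw>0.$$
Likewise, $\Pr[S,\text{ no switch}]$ tends to at most $(1-s)^J+w<\eta$. Take $n$ large. ∎

**Lemma D.2 (a phase).** *Fix an arm $k$, a number $\eta>0$ and an integer $N$. Any finite obedient policy has a finite obedient extension, starting with an open round, in which arm $k$ is pulled at least $N$ more times with probability at least $1-\eta$.*

*Proof.* Let $i=3-k$.

*Step 1: create slack in the stay constraints.* Imagine running open rounds forever. Fix an arm $j$, and let $Z_t$ be the posterior mean of $d_j$ before round $t$. This bounded martingale converges, almost surely and in $L^1$, to some $Z_\infty$.

We claim that $\Pr[Z_\infty>0]>0$. Consider the continuation in which arm $j$ always returns 1 and the other arm always returns 0. Repeated pulls drive the other arm's posterior mean to 0, so arm $j$ is pulled at some round $t$. This requires $Z_t\ge0$, and then $Z_{t+1}>0$. Hence $\mathbb EZ_\infty^+\ge\mathbb EZ_{t+1}^+>0$.

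In open rounds, $Z_t\mathbf 1\{a_t=j\}=Z_t^+$. Therefore
$$\mathbb E[d_j\varphi_j(r)\mathbf 1\{a_t=j\}]=\mathbb E[Z_{t+1}\mathbf 1\{a_t=j,\ r_t=r\}]=\mathbb E[Z_t^+\varphi_j(r)]+o(1).$$
The right-hand side tends to $\mathbb E[Z_\infty^+\varphi_j(r)]>0$. So we may stop after finitely many open rounds, with the last arm $b$ satisfying
$$\kappa:=\min_{j,r}\mathbb E[d_j\varphi_j(r)\mathbf 1\{b=j\}]>0.$$
Put $\theta=\min\{\eta,\kappa\}/10$. All further rounds of the phase are closed.

*Step 2: create a reserve.* Recommend staying for at least $N$ rounds. Continue until, with positive probability, $b=i$ and arm $k$ has the strictly higher posterior mean. A long enough run of zeros achieves this. Thin this event with an independent coin, to get an event $G$ with $0<\Pr[G]\le\theta$. Set
$$A=\{b=i\}\setminus G,\qquad\gamma=\mathbb E[d_k\mathbf 1_G]>0,\qquad\sigma=\mathbb E[d_i\mathbf 1_A]\ge2\kappa+\gamma>0.$$

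*Step 3: reuse the reserve.* Choose $n$ with $1/n\le\theta$ and $u:=\sigma/(n\gamma)\le\frac12$. Put $\zeta=u/(2n)$ and $y_j=2j\zeta$. Draw independent uniform variables $I\in\{1,\dots,n\}$ and $Y\in(0,1)$. For $j=1,\dots,n$, define
$$\begin{aligned}
\mathrm{Out}_j&=(A\cap\{I=j\})\ \cup\ (G\cap\{y_{j-1}<Y\le y_{j-1}+u+\zeta\}),\\
\mathrm{Back}_j&=(A\cap\{I=j\})\ \cup\ (G\cap\{y_j<Y\le y_{j-1}+u+\zeta\}).
\end{aligned}$$
The two intervals lie in $(0,1)$ and have lengths $u+\zeta$ and $u-\zeta$. Since $\sigma/n=\gamma u$,
$$\mathbb E[d_k\mathbf 1_{\mathrm{Out}_j}]=-\frac\sigma n+\gamma(u+\zeta)=\gamma\zeta,\qquad
\mathbb E[d_i\mathbf 1_{\mathrm{Back}_j}]=\frac\sigma n-\gamma(u-\zeta)=\gamma\zeta.$$

For $j=1,\dots,n$ in turn, move $\mathrm{Out}_j$ to arm $k$, and then move $\mathrm{Back}_j$ to arm $i$. Each move uses Lemma D.1 with parameter $N$ and error $\min\{\theta,\gamma\zeta/2\}/(2n)$. If a prescribed switch fails to occur, declare the outcome *lost* and exclude it from all later moves. The lost outcomes have total probability at most $\min\{\theta,\gamma\zeta/2\}$.

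These moves satisfy the hypotheses of Lemma D.1. We have $\mathrm{Back}_j\subseteq\mathrm{Out}_j$, and $\mathrm{Out}_j\setminus\mathrm{Back}_j$ is disjoint from all later sets. So every outcome that is not lost is on the required arm when it is moved. Excluding the lost outcomes leaves each expected gain at least $\gamma\zeta/2>0$.

*Stay constraints.* During cycle $j$, the event $\{a_t\ne b\}$ is contained in the union of $G$, $\{I=j\}$ and the lost outcomes. During Step 2 it is empty. So $\Pr[a_t\ne b]\le3\theta$ in all closed rounds. The left-hand side of any stay constraint is therefore at least
$$\kappa-\Pr[a_{t-1}\ne b]-\Pr[a_t\ne a_{t-1}]\ge\kappa-9\theta>0.$$

*Pulls of arm $k$.* On $\{b=k\}$, arm $k$ is pulled $N$ times in Step 2. On $A$, unless the outcome is lost, it is pulled $N$ times at the start of the return move. The remaining outcomes have probability at most $2\theta\le\eta$. ∎

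**Completing the proof.** Concatenate infinitely many phases, alternating $k$, with $N=n$ and $\eta=2^{-n}$ in the $n$-th phase. Then both arms are pulled infinitely often, almost surely. So $W_t:=\mathbb E\mu_{a_t}$ tends to $\mathbb E\mu^*$ along the open rounds. Each agent can copy her predecessor, so $W_t$ is non-decreasing. Hence $W_t\to\mathbb E\mu^*$.

Now let $\Lambda=\{\ell\}$ for a random finite $\ell$. Following parents back from agent $e$ gives a chain of real agents. Let $d$ be its length, counting $e$. The platform draws its seed once. It tells agent $e$ the number $d$, and sends her the message that the policy above would send in round $d$, given the records along her chain.

Condition on the lag sets. By induction on $d$, the mean vector, records and messages along the chain have the same joint law as in the first $d$ rounds of that policy. So agent $e$ obeys, and her expected reward is $W_d$.

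The lags along a chain are independent copies of $\ell$, so $d\to\infty$ in probability as $e\to\infty$. Agent $e$'s expected regret therefore tends to 0, and $\mathtt{BReg}(T)=o(T)$. ∎

## E Proof of Theorem 4.5

There are finitely many plans. Rescale utilities to $[0,1]$ and apply Lemma C.1, with plans as the options and realized utility as the feedback. For some $g$, almost surely $V(\pi_e\mid\mu)=V(\pi_{e-g}\mid\mu)$ for all large $e$. Hence $\mathtt{BReg}(T)/T$ converges.

Suppose the limit is 0. Then almost surely all but finitely many plans are optimal for the true $\mu$.

An optimal plan never pulls a suboptimal arm $k$, by a simulation argument from BCS. Replace each such pull by a pull of the best arm with probability $\mu_k/\mu^*$, and by a skip otherwise. Feed the outcome to the plan as if it came from arm $k$. The reward vector keeps its law, and the expected cost strictly decreases. The resulting policy is a mixture of plans, one of which must beat the original.

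So arm 1 is pulled finitely often whenever it is not best, which has positive probability.

Take $\vec r$ with $f(\vec r)-c\|\vec r\|_1>f(\vec0)$. Consider the plan that pulls arm 1 in the rounds where $\vec r$ has a 1, and skips the others. Its value exceeds $f(\vec0)$ once $\mu_1>x$, for some $x<1$.

Thus, if arm 1 is best and $\mu_1>x$, no optimal plan skips every round. Skips have deterministic outcomes, so every optimal plan then surely pulls some arm, which must be arm 1. On this event, arm 1 is almost surely pulled infinitely often. This contradicts Lemma 3.2. ∎
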